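\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SN}{\mathbb S^{N-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Nonlocal operators with a non-homogeneous symbol]{Unique continuation
properties for nonlocal Schr\"odinger operators with a non-homogeneous symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blow-up profiles of solutions to $p(\sqrt{-\Delta})u=Vu$ for
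symbols $p$ without scaling invariance, and deduce strong unique continuation
and unique continuation from sets of positive measure. The results cover the
logarithmic Laplacian, mixed local--nonlocal operators with critical
potentials, and $\psi(-\Delta)$ for every complete Bernstein function with
$\psi(\lambda)\geq c\lambda^{1/4}$ at infinity. In dimension at least two, the
exponent $1/4$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq1$ and let $\Omega\subset\R^N$ be open and connected. This paper
deals with unique continuation for the equation
\begin{equation}\label{eq:main}
p(|D|)u=V(x)u\quad\text{in }\Omega,\qquad |D|=\sqrt{-\Delta},
\end{equation}
where the symbol $p$ need not be homogeneous and the potential $V$ need not be
continuous. All functions may be complex valued.

Standard examples are the logarithmic Laplacian, $p(\rho)=2\log\rho$, which is
the derivative of $(-\Delta)^s$ at $s=0$ \cite{CW}, the mixed operator
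$-\Delta+(-\Delta)^s$, and the operators $\psi(-\Delta)$ with $\psi$ a
\emph{complete Bernstein function}. This means that $\psi\geq0$ on $(0,\infty)$
and that $\psi$ extends holomorphically to $\C\setminus(-\infty,0]$, with
nonnegative imaginary part in the upper half-plane. Such operators are the
Dirichlet-to-Neumann maps of layered media \cite{KM}. We ask whether a
nontrivial solution can vanish to infinite order at a point, or on a set of
positive measure. The second question governs, for instance, the strict
monotonicity of weighted eigenvalues \cite{FI}. To our knowledge, both
questions have been open for all three examples.

We always assume that $p(|\cdot|)\in L^2_{\rm loc}(\R^N)$ and that $p(\rho)$
grows at most polynomially as $\rho\to+\infty$. A \emph{solution} of
\eqref{eq:main} is a function $u\in L^2(\R^N)$ such that
$Vu\in L^1_{\rm loc}(\Omega)$ and
\[
\int_{\R^N}p(|\xi|)\widehat u\,\overline{\widehat\varphi}\,d\xi
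=\int_\Omega Vu\overline\varphi\,dx\quad\text{for all }\varphi\in C_c^\infty(\Omega),
\]
where the Fourier transform is the unitary one. We work under any one of the
following hypotheses.
\begin{itemize}
\item[(H1)] For some $\rho_0>0$, the restriction of $p$ to $(\rho_0,\infty)$
extends holomorphically to $\{\re\zeta>\rho_0\}$, and $|p(\zeta)|\to\infty$ as
$|\zeta|\to\infty$ in this half-plane. Moreover $V\in L^\infty_{\rm loc}(\Omega)$.
\item[(H2)] The symbol is as in (H1), and $|p(\zeta)|\geq c|\zeta|^{2s}$ in the
half-plane, where $c>0$, $0<s\leq1$ and $2s<N$. Moreover
$V\in L^{N/(2s)}_{\rm loc}(\Omega)$ and $u\in L^{2N/(N-2s)}_{\rm loc}(\Omega)$.
\item[(H3)] $p(\rho)=\psi(\rho^2)$ for a complete Bernstein function $\psi$ with
$\liminf_{\lambda\to\infty}\lambda^{-1/4}\psi(\lambda)>0$. Moreover
$V\in L^\infty_{\rm loc}(\Omega)$.
\end{itemize}
No rate of growth is required in (H1), which allows $\log\rho$,
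$\log(1+\rho^{2s})$ and iterated logarithms. Hypothesis (H2) allows finite
linear combinations of powers with leading term $\rho^{2s}$, the symbols
$\rho^{2s}\log\rho$ and $(\rho^2+m^2)^s$, and, with $s=1/2$, the water wave
symbol $\rho\tanh\rho$. The condition on $u$ in (H2) holds if $u\in H^s(\R^N)$.

The main result describes a solution near an arbitrary point.

\begin{Theorem}\label{t:asym}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, and let $u$ be a solution of
\eqref{eq:main} with $u\not\equiv0$ in $\Omega$. Let $x_0\in\Omega$ and
$H(r)=r^{-N}\int_{|x-x_0|<r}|u|^2dx$. Then $H(r)>0$ for all $r>0$, and there is
an integer $k\geq0$ such that
\[
\lim_{r\to0^+}\frac{H(2r)}{H(r)}=4^k .
\]
Furthermore, every sequence $r_i\to0^+$ has a subsequence along which
\[
\frac{u(x_0+r_ix)}{\sqrt{H(r_i)}}\to P(x)\quad\text{in }L^2_{\rm loc}(\R^N),
\]
where $P$ is a nonzero homogeneous polynomial of degree $k$.
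\end{Theorem}

The plan of the proof resembles, and in its last step follows, the work of Fall and Felli \cite{FF} on
$(-\Delta+m^2)^s$: extend to one more variable as in \cite{CS}, prove a
monotonicity formula for the extension, and read off unique continuation from
the homogeneous blow-up limits. Their Almgren formula relies on the homogeneity
of the weight $t^{1-2s}$, which is lost in the extension adapted to a general
$\psi$. We use one extension for all symbols, the harmonic extension
$w(t,\cdot)=e^{-t|D|}u$. Let $R_nw$ be $w$ minus the terms of degree less than
$n$ in its Taylor expansion with respect to $x$ at $x=0$. We prove that the
following integral of Almgren's height function is nonincreasing in $t$:
\begin{equation}\label{eq:mono-intro}
\int_0^\infty\bigg(\frac1{r^{N-1}}\int_{|x|=r}|R_nw(t,x)|^2dS\bigg)\frac{dr}{r^{2n}} .
\end{equation}
A bounded holomorphic function of $|D|$ acts on $w$ as a convolution in $t$. For
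this reason the monotonicity of \eqref{eq:mono-intro} gives weighted estimates
for all such functions at once, with constants independent of $n$.

Theorem \ref{t:asym} implies the \emph{strong unique continuation property}.

\begin{Theorem}\label{t:sucp}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, and let $u$ solve \eqref{eq:main}.
Suppose that, for some $x_0\in\Omega$ and every $n$,
$\int_{|x-x_0|<r}|u|^2dx=O(r^n)$ as $r\to0^+$. Then $u\equiv0$ in $\Omega$.
\end{Theorem}

For $p(\rho)=\rho^2$ and $V\in L^{N/2}_{\rm loc}$ this is due to Jerison and
Kenig \cite{JK}. Fractional powers of second order operators were treated in
\cite{FF0,FF,Ru,Yu}. The closest earlier result is that of Prasad \cite{Pr}, who
proved strong unique continuation for $(-\Delta)^s$ with
$V\in L^{N/(2s)}_{\rm loc}$ and $0<s<1$. For more general nonlocal symbols, the
results known to us \cite{GR,CHW,BS} require information on $u$ and $p(|D|)u$ in
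a whole open set.

A second consequence is unique continuation from measurable sets. For
fractional powers, see \cite{FF0,FF} when $V$ is $C^1$, and \cite{GRSU} when $V$
is bounded and $s\geq1/4$.

\begin{Theorem}\label{t:mucp}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. If a solution of \eqref{eq:main}
vanishes on a subset of $\Omega$ of positive measure, then it vanishes
identically in $\Omega$.
\end{Theorem}

For the first two examples, the conclusion extends to the whole space.

\begin{Corollary}\label{c:ex}
Let $u$ solve one of the following equations in $\Omega$:
\begin{itemize}
\item[(i)] $\log(-\Delta)u=Vu$, with $V\in L^\infty_{\rm loc}(\Omega)$;
\item[(ii)] $-\Delta u+c(-\Delta)^\sigma u=Vu$, with $u\in H^1(\R^N)$, $c\neq0$,
$0<\sigma<1$ and $V\in L^a_{\rm loc}(\Omega)$, where $a=N/2$ if $N\geq3$ and
$a>1$ if $N\leq2$.
\end{itemize}
If $u$ vanishes to infinite order at a point of $\Omega$, or on a subset of
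$\Omega$ of positive measure, then $u\equiv0$ in $\R^N$. In particular, the
Dirichlet eigenfunctions of these operators in a bounded open set are nonzero
almost everywhere in that set.
\end{Corollary}

The exponent $1/4$ also appears in \cite{Ru,GRSU}. By \cite{Pr}, it is not an
obstruction to strong unique continuation for pure powers. For complete
Bernstein functions it is the exact threshold: below it, even unique
continuation from open sets can fail.

\begin{Theorem}\label{t:counter}
Let $N\geq2$ and $0<s<1/4$. There exist a complete Bernstein function $\psi$ with
\[
C^{-1}(1+\lambda)^s\leq\psi(\lambda)\leq C(1+\lambda)^s\quad\text{for all }\lambda>0,
\]
a ball $\Omega$ centred at $0$, $V\in C(\overline\Omega)$ and
$u\in C_c^\infty(\R^N)$ such that $\psi(-\Delta)u=Vu$ in $\Omega$, $u=0$ for
$x_1\geq0$, and $0\in\operatorname{supp}u$.
\end{Theorem}

\begin{Remark}
The potential in Theorem \ref{t:counter} is complex valued. We do not know
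whether such examples exist with real $V$, or for $N=1$. The condition
$|p|\to\infty$ cannot be dropped from (H1) in any dimension. Indeed, let
$p(\rho)=\rho^2/(1+\rho^2)$ and $u=\phi-\Delta\phi$, where $\phi\in C_c^\infty$
equals $e^{-1/|x|^2}$ near $0$. Then $u$ vanishes to infinite order at $0$, while
$p(|D|)u/u=\Delta\phi/(\Delta\phi-\phi)\to1$ as $x\to0$.
\end{Remark}

Section \ref{s:hardy} contains Hardy--Sobolev type inequalities whose constants
do not depend on the power of the weight. The monotonicity formula is proved in
Section \ref{s:mono}. In Section \ref{s:int} we apply it to an integral form of
\eqref{eq:main}. Section \ref{s:blow} contains the blow-up argument and the
proofs of the positive results, and Section \ref{s:counter} the proof of Theorem
\ref{t:counter}. An approximate inverse of $p(|D|)$ is constructed in the
appendix.

\section{Hardy--Sobolev type inequalities}\label{s:hardy}

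Let $B_r=\{x\in\R^N:|x|<r\}$ and $\C_+=\{\re\zeta>0\}$. Let
$\cE=\bigcap_kH^k(\R^N)$, with its Fr\'echet topology, and let $\cD$ be the dense
subspace of those $u$ with $\widehat u\in C_c^\infty(\R^N\setminus\{0\})$. For
$\gamma\in\R$ and $1\leq q<\infty$ we put
\[
R_\gamma u(x)=u(x)-\sum_{|\nu|<\gamma}\frac{\partial^\nu u(0)}{\nu!}x^\nu,\qquad
\|u\|_{\gamma,q}=\big\||x|^{-\gamma-N/q}u\big\|_{L^q(\R^N)} .
\]
Thus $\|u\|_{\gamma,q}$ is the norm of $e^{-\gamma y}u(e^y\theta)$ in
$L^q(\R\times\SN)$. If $\gamma>-N/2$ and $\gamma\notin\Z$, the seminorm
$\|R_\gamma u\|_{\gamma,2}$ is continuous on $\cE$. Indeed, for $\gamma<0$ it is
at most $C(\|u\|_\infty+\|u\|_2)$, and for $0\leq j-1<\gamma<j$ we have
$|R_\gamma u|\leq C\|u\|_{C^j}\min(|x|^j,|x|^{j-1})$.

In Sections \ref{s:hardy}--\ref{s:int}, $n\geq0$ is an integer with $n+N\geq2$,
and
\[
[u]_n=\|R_nu\|_{n-1/2,\,2}=\bigg(\int_{\R^N}\frac{|R_nu|^2}{|x|^{2n+N-1}}\,dx\bigg)^{1/2}.
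\]
This is a continuous Hilbert seminorm on $\cE$, and
$\langle\cdot,\cdot\rangle_n$ denotes the corresponding product. We write
$\Pi_\ell$ for the projection, in the angular variable, onto spherical harmonics
of degree $\ell$ (with $\ell\in\{0,1\}$ if $N=1$). It commutes with $R_\gamma$
and with radial Fourier multipliers. \emph{The constants in the estimates below
are independent of $n$ and $\ell$.}

We set
\[
M_\ell(\sigma)=2^{-\sigma-N/2}\,
\frac{\Gamma\big(\frac{\ell-\sigma}2\big)}{\Gamma\big(\frac{\ell+N+\sigma}2\big)},\qquad
\Phi_\ell(\sigma)=\int_0^\infty\Pi_\ell\widehat u(\rho\,\cdot)\,\rho^{\sigma+N-1}d\rho\in L^2(\SN).
\]
Replacing $u$ by $|D|^zu$ replaces $\Phi_\ell(\sigma)$ by $\Phi_\ell(\sigma+z)$.

\begin{Lemma}\label{l:mellin}
Let $\gamma\notin\Z$. Assume that $u$ is a Schwartz function and $\gamma>-N$, or
that $u\in\cE$ and $\gamma>-N/2$. Then the Fourier--Plancherel transform in $y$
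satisfies
\[
\int_\R e^{-i\beta y}e^{-\gamma y}\,\Pi_\ell R_\gamma u(e^y\cdot)\,dy
=i^\ell M_\ell(\gamma+i\beta)\Phi_\ell(\gamma+i\beta).
\]
\end{Lemma}

\begin{proof}
Let $u$ be a Schwartz function and $\sigma=\gamma+i\beta$. For $-N<\gamma<0$ the
identity is Bochner's formula for the Fourier transform of
$|x|^{-N-\sigma}Y(x/|x|)$, with $Y$ a spherical harmonic of degree $\ell$; see
\cite[Ch.~IV, Theorem 4.1]{SW}. Splitting the integral at $r=1$, one sees that
the meromorphic continuation of $\int_0^\infty r^{-\sigma-1}u(r\theta)\,dr$ to
the strip $j-1<\re\sigma<j$ is $\int_0^\infty r^{-\sigma-1}R_ju(r\theta)\,dr$.
Since $\Phi_\ell$ is holomorphic for $\re\sigma>-N$, the first case follows. The
second follows by density, because $u\mapsto\Phi_\ell(\sigma)$ is continuous on
$\cE$ when $\re\sigma>-N/2$.
\end{proof}

The next lemma is a version on the cylinder of an embedding of Haberman
\cite{Ha}. The use of bounds for spherical harmonics in this context goes back
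to Jerison \cite{Je}.

\begin{Lemma}\label{l:mult}
Let $0<\alpha\leq1$, $\alpha<N/2$ and $q_\alpha=2N/(N-2\alpha)$. Let $T$ be the
operator on $L^2(\R\times\SN)$ which multiplies the component of degree $\ell$
and frequency $\beta$ by $m_\ell(\beta)$, where
\begin{equation}\label{eq:m}
|m_\ell(\beta)|^2\leq(1+|\ell-n|+|\beta|)^{-\alpha}(1+\ell+n+|\beta|)^{-\alpha}.
\end{equation}
Then $T$ is bounded from $L^2$ to $L^{q_\alpha}$ and from $L^{q_\alpha'}$ to
$L^2$, with norms depending only on $N$ and $\alpha$.
\end{Lemma}

\begin{proof}
By duality it suffices to prove the first bound. Put $d=1+|\ell-n|+|\beta|$.
Where $d\geq n$, we have $1+\ell+|\beta|\leq2d$, so this part of $T$ is
controlled by the Sobolev embedding $H^\alpha(\R\times\SN)\subset L^{q_\alpha}$.
If $N=1$ there is no other part.

Let $N\geq2$. Sogge's estimate \cite{So}, which is trivial for $N=2$, states that
spherical harmonics of degree $\ell$ satisfy
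$\|Y\|_{2N/(N-2)}^2\leq C(1+\ell)^{1-2/N}\|Y\|_2^2$. Let $F$ be spectrally
supported in $\{\mu\leq d<2\mu\}$, where $1\leq\mu\leq n$. At most $4\mu$ degrees
occur, and they are at most $3n$. The Cauchy--Schwarz and H\"older inequalities
give
\[
\|F(y,\cdot)\|_{q_\alpha}^2\leq C(\mu n^{1-2/N})^\alpha\|F(y,\cdot)\|_2^2 .
\]
By Bernstein's inequality in $y$,
$\|F\|_{q_\alpha}^2\leq C\mu^{2\alpha/N}(\mu n^{1-2/N})^\alpha\|F\|_2^2$. On this
region $|m_\ell|^2\leq(\mu n)^{-\alpha}$, so the corresponding part of $T$ has
norm at most $C(\mu/n)^{\alpha/N}$. We conclude by summing over dyadic
$\mu\leq n$.
\end{proof}

\begin{Corollary}\label{c:HS}
Let $\alpha$ be as in Lemma \ref{l:mult}, with $\alpha\neq1/2$. Let
$\gamma=n-1/2$ and $q\in\{2,q_\alpha\}$. For $u\in\c E$ and
$f\in C_c^\infty(\R^N\setminus\{0\})$,
\begin{equation}\label{eq:HS}
\|R_{\gamma+\alpha}u\|_{\gamma+\alpha,q}\leq C\big[|D|^\alpha u\big]_n,\qquad
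\big[|D|^{-\alpha}f\big]_n\leq C\|f\|_{\gamma-\alpha,q'} .
\end{equation}
If $q=2$, $u=\Pi_\ell u$ and $f=\Pi_\ell f$, then $C$ can be replaced by
$C(1+|\ell-n|)^{-\alpha}$.
\end{Corollary}

\begin{proof}
We have $R_{\gamma-\alpha}f=f$, and $|D|^{-\alpha}f\in\cE$ because
$\alpha<N/2$. By Lemma \ref{l:mellin}, the two inequalities are bounds for the
multiplier
\[
\frac{M_\ell(\sigma+\alpha)}{M_\ell(\sigma)}=2^{-\alpha}\,
\frac{\Gamma\big(\frac{\ell-\sigma-\alpha}2\big)}{\Gamma\big(\frac{\ell-\sigma}2\big)}\,
\frac{\Gamma\big(\frac{\ell+N+\sigma}2\big)}{\Gamma\big(\frac{\ell+N+\sigma+\alpha}2\big)}
\]
on the lines $\re\sigma=\gamma$ and $\re\sigma=\gamma-\alpha$, respectively. By
Stirling's formula and the reflection formula,
$|\Gamma(z)/\Gamma(z+\alpha/2)|\leq C(1+|z|)^{-\alpha/2}$ as long as $\re z$
stays at a fixed positive distance from the nonpositive integers. This applies
to both quotients, since $\gamma$ and $\gamma+\alpha$ have fixed nonzero
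fractional parts and $N+\gamma-\alpha\geq N/2-\alpha$. Hence \eqref{eq:m} holds
up to a constant. Now use Lemma \ref{l:mult} if $q=q_\alpha$, and Plancherel's
theorem if $q=2$.
\end{proof}

\section{A monotonicity formula for the extended problem}\label{s:mono}

For $u\in\cD$, the function $w(t,\cdot)=e^{-t|D|}u$ solves
\begin{equation}\label{eq:ext}
\begin{cases}
w_{tt}+\Delta_xw=0,&\text{in }\R^{N+1}_+,\\
w=u,&\text{on }\{0\}\times\R^N,
\end{cases}
\end{equation}
and decays exponentially in every $H^k(\R^N)$ as $t\to\infty$. The sign in the
monotonicity formula comes from the following lemma.

\begin{Lemma}\label{l:gamma}
Let $\Lambda(z)=\Gamma(\frac{z+1}2)/\Gamma(\frac z2)$. If $a\in\Z$ and
$\beta>0$, then $0\leq\arg\Lambda(a+i\beta)\leq\pi/2$.
\end{Lemma}

\begin{proof}
Let $a\geq0$. By Gauss's product formula,
$\arg\Lambda(a+i\beta)=\sum_{j\geq0}(-1)^j\arg(a+j+i\beta)$. The numbers
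$\arg(a+j+i\beta)$ lie in $(0,\pi/2]$ and decrease to $0$, which gives the claim.

Next, for $a\geq0$, put $z_a=\Lambda(-a+i\beta)\Lambda(a+1+i\beta)$. The identity
$\Lambda(z)\Lambda(z+1)=z/2$ yields
\[
z_0=i\beta/2,\qquad z_az_{a+1}=-\big((a+1)^2+\beta^2\big)/4 .
\]
By induction $\arg z_a=\pi/2$. Hence
$\arg\Lambda(-a+i\beta)=\pi/2-\arg\Lambda(a+1+i\beta)\in[0,\pi/2]$.
\end{proof}

\begin{Theorem}\label{t:mono}
The Hermitian form $Q(v)=2\re\langle|D|v,v\rangle_n$ is nonnegative on $\cE$.
Consequently, for $u\in\cD$ and $w$ as in \eqref{eq:ext},
\begin{equation}\label{eq:energy}
\frac d{dt}[w(t,\cdot)]_n^2=-Q(w(t,\cdot))\leq0,\qquad
[u]_n^2=\int_0^\infty Q(w(t,\cdot))\,dt .
\end{equation}
\end{Theorem}

For odd $N$, the Fourier transform of the inequality $Q\geq0$ is closely related
to the weighted positivity of polyharmonic operators found by Mayboroda and
Maz'ya \cite{MM}.

\begin{proof}
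Since $w_t=-|D|w$, only the sign of $Q$ needs proof. By density and
orthogonality we may assume that $v=\Pi_\ell v\in\cD$. The function
$\Phi=\Phi_\ell$ associated with $v$ is then entire and decays rapidly in
vertical strips. With $\gamma=n-1/2$, put
\[
W(z)=M_\ell(\gamma+z)M_\ell(\gamma-z),\qquad
E(z)=\big(\Phi(\gamma+1+z),\Phi(\gamma-\bar z)\big)_{L^2(\SN)} .
\]
The function $E$ is entire, and $E(-\frac12+i\beta)=\|\Phi(n+i\beta)\|^2$. Lemma
\ref{l:mellin} gives
\[
2\pi\langle|D|v,v\rangle_n=\int_\R W(i\beta)E(i\beta)\,d\beta .
\]

All zeros and poles of $M_\ell$ are integers. The poles are simple and have the
parity of $\ell$. Hence the only possible singularity of $W$ in the strip
$-\frac12\leq\re z\leq0$ is a simple pole at $-\frac12$. Since $M_\ell$ has
constant sign on $(n-1,n)$, we have $W>0$ on $(-\frac12,\frac12)$, so the residue
$c_0$ at $-\frac12$ is nonnegative. Moreover, $W$ grows at most polynomially at
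infinity in the strip. Moving the line of integration to the left, we obtain
\begin{equation}\label{eq:shift}
2\pi\langle|D|v,v\rangle_n=\pi c_0\|\Phi(n)\|^2
+{\rm p.v.}\!\int_\R W(-\tfrac12+i\beta)\|\Phi(n+i\beta)\|^2d\beta .
\end{equation}
For $\beta\neq0$,
\begin{align*}
W(-\tfrac12+i\beta)&=|M_\ell(n+i\beta)|^2\,\frac{M_\ell(n-1+i\beta)}{M_\ell(n+i\beta)}\\
&=2|M_\ell(n+i\beta)|^2\,\Lambda(\ell-n-i\beta)\,\Lambda(\ell+N-1+n+i\beta).
\end{align*}
By Lemma \ref{l:gamma}, one of the last two factors lies in the closed first
quadrant and the other in the closed fourth quadrant. Their product has
nonnegative real part, and so does the right hand side of \eqref{eq:shift}.
\end{proof}

Formula \eqref{eq:energy} expresses $[u]_n^2$ as an energy of the extension
whose density has no explicit dependence on $t$. This gives an instance of von
Neumann's inequality \cite{vN}.

\begin{Corollary}\label{c:calc}
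If $h$ is bounded and holomorphic in $\C_+$, then
\[
[h(|D|)u]_n\leq\sup_{\C_+}|h|\;[u]_n\quad\text{for all }u\in\cE .
\]
\end{Corollary}

\begin{proof}
We may assume $u\in\cD$. Suppose first that
$h(\zeta)=\int_0^\infty e^{-t\zeta}k(t)\,dt$ with $k\in L^1(0,\infty)$. The
extension of $h(|D|)u$ is
\[
\widetilde w(t,\cdot)=\int_0^\infty k(t')w(t+t',\cdot)\,dt' .
\]
Let $\mathcal K$ be the Hilbert space obtained from $(\cE,Q)$ by quotient and
completion, and set $w=0$ for $t<0$. Plancherel's theorem in
$L^2(\R;\mathcal K)$ gives
\[
\int_0^\infty Q(\widetilde w)\,dt\leq\sup_{y\in\R}|h(iy)|^2\int_0^\infty Q(w)\,dt .
\]
By \eqref{eq:energy}, this is the claim.

In general, let $h_\e(\zeta)=h(\zeta+\e)(1+\e\zeta)^{-2}$, with $0<\e<1$. This
function is holomorphic and $O(|\zeta|^{-2})$ for $\re\zeta>-\e$, so it has the
above form with $k(t)=O(e^{-\e t/2})$. Finally, $|h_\e|\leq\sup|h|$ in $\C_+$,
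and $h_\e(|D|)u\to h(|D|)u$ in $\cE$ as $\e\to0$.
\end{proof}

Under (H3), the reciprocal of the symbol is a superposition of the functions
$(\zeta^2+m^2)^{-1}$, which have poles on $\partial\C_+$. The next lemma
estimates the resulting loss. Its last step is the usual square function
argument of the holomorphic functional calculus, see \cite{Mc}.

\begin{Lemma}\label{l:stieltjes}
Let $g(\rho)=\int(\rho^2+m^2)^{-1}d\omega(m)$, where $\omega$ is a nonnegative
measure on $(0,\infty)$. Assume that $h(\rho)=\rho^{1/2}g(\rho)$ is bounded on
$(0,\infty)$. If $n\geq1$ and $u=\Pi_\ell u\in\cE$, then
\[
[h(|D|)u]_n\leq C(1+|\ell-n|)^{1/2}[u]_n .
\]
\end{Lemma}

\begin{proof}
We may assume $u\in\cD$. Put $\mu=1+|\ell-n|$, $\gamma=n-1/2$,
$a=(\ell-\gamma)/2$ and $b=(\ell+N+\gamma)/2\geq3/4$. For $y>0$ let
\[
S(a,y)=-\partial_y\log|\Gamma(a+iy)|=\sum_{j\geq0}\frac y{(a+j)^2+y^2}\geq0 .
\]
Since $\cos2\pi a=0$, the same sum taken over all $j\in\Z$ equals
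$\pi\tanh2\pi y$. The terms with $j<0$ add up to at least $\arctan(y/(1+|a|))$.
Hence
\[
S(a,y)\leq\pi-\arctan\frac y{2\mu},\qquad
S(b,y)\leq\frac1{2b}+\frac\pi2\leq\frac23+\frac\pi2 .
\]
The function $\log|M_\ell(\gamma+i\beta)|$ is even in $\beta$, and its derivative
at $\beta=2y$ is $\frac12(S(b,y)-S(a,y))$. The modulus of this derivative is
therefore at most $\frac\pi2$ everywhere, and at most $\frac\pi2-c\mu^{-1/2}$ for
$|\beta|\geq\mu^{1/2}$. By Lemma \ref{l:mellin},
\[
\big[|D|^{i\kappa}u\big]_n\leq C\exp\big((\tfrac\pi2-c\mu^{-1/2})|\kappa|\big)[u]_n
\quad\text{for all }\kappa\in\R .
\]
For $\theta\in\{\frac14,\frac12,\frac34\}$, Mellin inversion gives
\[
\phi_\theta(\rho):=\frac{\rho^\theta}{1+\rho^2}
=\frac14\int_\R\frac{\rho^{i\kappa}\,d\kappa}{\sin(\pi(\theta-i\kappa)/2)} .
\]
Consequently
\begin{equation}\label{eq:mass}
[\phi_\theta(|D|/m)u]_n\leq C\mu^{1/2}[u]_n\quad\text{for all }m>0 .
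\end{equation}

For $k\in\Z$ let $I_k=[2^k,2^{k+1})$ and
\[
h_k(\rho)=\int_{I_k}m^{-3/2}\phi_{1/2}(\rho/m)\,d\omega(m),\qquad
e_k(\zeta)=\big((2^{-k}\zeta)^{-1/8}+(2^{-k}\zeta)^{1/8}\big)^{-1}.
\]
Then $h=\sum_kh_k$, and $\omega(I_k)\leq5\cdot4^kg(2^k)\leq C2^{3k/2}$. Expanding
$e_k^{-2}$ and using \eqref{eq:mass}, we see that $T_k=(h_ke_k^{-2})(|D|)$ has
norm at most $C\mu^{1/2}$ on $\Pi_\ell\cD$.

Since $\sum_k|e_k|\leq C$ in $\C_+$, Corollary \ref{c:calc} bounds the finite
sums $S_\epsilon=\sum\epsilon_ke_k(|D|)$ uniformly over all choices of signs
$\epsilon_k$. We average $[S_\epsilon u]_n^2$ and $S_\epsilon\sum\epsilon_kv_k$
over the signs and obtain
\[
\sum[e_k(|D|)u]_n^2\leq C[u]_n^2,\qquad
\Big[\sum e_k(|D|)v_k\Big]_n^2\leq C\sum[v_k]_n^2 .
\]
The choice $v_k=T_ke_k(|D|)u$ gives the required bound for the finite sums
$\sum h_k(|D|)u$. These converge to $h(|D|)u$ in $\cE$.
\end{proof}

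\section{Weighted estimates for the integral equation}\label{s:int}

In this section and the next, $u$ solves \eqref{eq:main} under one of the
hypotheses (H1)--(H3). We assume that $0\in\Omega$ and fix $r_0<1$ with
$\overline{B_{r_0}}\subset\Omega$. Under (H3) we add $1$ to both $\psi$ and $V$,
so that $\psi\geq1$. The following lemma is proved in the appendix.

\begin{Lemma}\label{l:param}
There is a function $g$, bounded on $(0,\infty)$, with the following properties.
\begin{itemize}
\item[(i)] Under {\rm(H1)} or {\rm(H2)}, $g$ is bounded and holomorphic in
$\C_+$ and tends to $0$ at infinity there. Under {\rm(H2)},
$\zeta^{2s}g(\zeta)$ is also bounded in $\C_+$. Under {\rm(H3)}, $g$ satisfies
the assumptions of Lemma \ref{l:stieltjes}.
\item[(ii)] For every $r\leq r_0$, $u-g(|D|)(1_{B_r}Vu)$ is real analytic in
$B_{r/2}$.
\end{itemize}
\end{Lemma}

We write $\cG_rv=g(|D|)(1_{B_r}Vv)$. As in the work of Sawyer \cite{Sa} and of
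Jerison and Kenig \cite{JK}, this operator will be estimated modulo polynomials.

\begin{Proposition}\label{p:weighted}
There exist $q\in[2,\infty)$ with $u\in L^q_{\rm loc}(\Omega)$, a number
$\vartheta\in(0,1)$, and a function $\e(r)$ tending to $0$ as $r\to0^+$, with the
following property. Set
\[
\tau_0=0,\qquad\tau_j=j-\vartheta+N/q\quad(j\geq1),\qquad
\|v\|_{(j)}=\big\||x|^{-\tau_j}v\big\|_{L^q(B_r)} .
\]
If $r\leq r_0$, $j\geq0$ and $\|v\|_{(j)}<\infty$, then there is a polynomial $T$
of degree less than $j$ (with $T=0$ if $j=0$) such that
\begin{equation}\label{eq:weighted}
\|\cG_rv-T\|_{(j)}\leq\e(r)\|v\|_{(j)} .
\end{equation}
\end{Proposition}

\begin{proof}
We first prove, for $f\in C_c^\infty(B_r\setminus\{0\})$, an estimate
\begin{equation}\label{eq:smooth}
\|R_jg(|D|)f\|_{(j)}\leq K(r)\big\||x|^{-\tau_j}f\big\|_{L^{\tilde q}}
\quad\text{for all }j\geq0 .
\end{equation}
Under (H1) and (H3) we take $q=\tilde q=2$ and $\vartheta=1/2$, and we show that
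$K(r)\to0$.

\emph{Case {\rm(H1)}.} Given $\delta>0$, choose $\lambda$ so large that
$g_1=g\,\zeta^{1/4}/(\lambda+\zeta^{1/4})$ satisfies $|g_1|\leq\delta$ in $\C_+$.
We have $g=g_1+\lambda\zeta^{-1/4}g_1$. For $j\geq1$, apply Corollary
\ref{c:calc} and the first inequality in \eqref{eq:HS}, with $n=j$,
$\alpha=1/4$ and $q=2$. This gives \eqref{eq:smooth} with the constant
$\delta(1+C\lambda r^{1/4})$. For $j=0$, use instead Plancherel's theorem and
\begin{equation}\label{eq:sob0}
\|v\|_{L^2(B_r)}\leq Cr^{1/4}\big\||D|^{1/4}v\big\|_{L^2(\R^N)},
\end{equation}
which follows from the Sobolev and H\"older inequalities. Since $\delta$ is
arbitrary, $K(r)\to0$.

\emph{Case {\rm(H3)}.} Write $g=\rho^{-1/4}h\,\rho^{-1/4}$. Let $n=j\geq1$,
$\gamma=n-1/2$ and $\mu=1+|\ell-n|$. On the range of $\Pi_\ell$, Corollary
\ref{c:HS} and Lemma \ref{l:stieltjes} bound the three factors by
$C\mu^{-1/4}$, $C\mu^{1/2}$ and $C\mu^{-1/4}$. By orthogonality,
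\[
\|R_ng(|D|)f\|_{\gamma+1/4,2}\leq C\|f\|_{\gamma-1/4,2} .
\]
This implies \eqref{eq:smooth} with the constant $Cr^{1/2}$. For $j=0$, use
\eqref{eq:sob0} and $g(\rho)\leq C\rho^{-1/4}$.

\emph{Case {\rm(H2)}.} Let $\alpha_1=\alpha_2=s$ if $s\neq1/2$, and
$(\alpha_1,\alpha_2)=(\frac14,\frac34)$ if $s=1/2$. In the latter case $N\geq2$,
so Corollary \ref{c:HS} always applies to both exponents. Put $q=q_{\alpha_1}$
and $\tilde q=q'_{\alpha_2}$. Then $q\leq2N/(N-2s)$ and $1/\tilde q-1/q=2s/N$.
Write $g=\zeta^{-\alpha_1}h\,\zeta^{-\alpha_2}$, with $h$ bounded in $\C_+$.
Corollaries \ref{c:HS} and \ref{c:calc} give
\[
\big\||x|^{-n-\frac{N-1}2}R_{n-1/2+\alpha_1}\,g(|D|)f\big\|_{L^q}
\leq C\big\||x|^{-n-\frac{N-1}2}f\big\|_{L^{\tilde q}} .
\]
If $\alpha_1<1/2$, take $n=j$ and $\vartheta=1/2-\alpha_1$. If $\alpha_1>1/2$,
which forces $N\geq2$, take $n=j-1$ and $\vartheta=3/2-\alpha_1$. We obtain
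\eqref{eq:smooth} for $j\geq1$ with $K(r)=C$. For $j=0$ it follows from the same
factorization, Plancherel's theorem and the Sobolev inequality.

\emph{Conclusion.} Let $f=1_{B_r}Vv$. Choose
$f_i\in C_c^\infty(B_r\setminus\{0\})$ with $|x|^{-\tau_j}(f_i-f)\to0$ in
$L^{\tilde q}$. By \eqref{eq:smooth}, $g(|D|)f_i\to\cG_rv$ in $L^q(B_r)$, and
$R_jg(|D|)f_i$ converges in $\|\cdot\|_{(j)}$. The subtracted Taylor polynomials
therefore converge to a polynomial $T$ of degree less than $j$. By H\"older's
inequality, \eqref{eq:weighted} holds with $\e(r)=K(r)\|V\|_{L^\infty(B_r)}$
under (H1) and (H3), and with $\e(r)=C\|V\|_{L^{N/(2s)}(B_r)}$ under (H2).
\end{proof}

\section{The blow-up argument}\label{s:blow}

We keep the notation of Proposition \ref{p:weighted}. Two elementary facts will
be used. First, a polynomial $P$ satisfies $\|P\|_{(j)}<\infty$ if and only if it
has no terms of degree less than $j$. Second, for each $r\leq r_0$ there is
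$A_r>0$ such that $h_r=u-\cG_ru$ satisfies
\begin{equation}\label{eq:h}
\|R_jh_r\|_{(j)}\leq A_r^j\quad\text{for all }j\geq1 .
\end{equation}
Indeed, by analyticity $|R_jh_r(x)|\leq(C|x|)^j$ in some ball $B_\delta$. In
$B_r\setminus B_\delta$ we have $|R_jh_r|\leq|h_r|+C^j$, and $h_r\in L^q(B_r)$.

\begin{Lemma}\label{l:finite}
If $\|u\|_{(j)}<\infty$ for every $j$, then $u\equiv0$ in a neighbourhood of $0$.
\end{Lemma}

\begin{proof}
Fix $r$ with $\e(r)\leq1/2$. For $j\geq1$, Proposition \ref{p:weighted} gives
\[
u=(\cG_ru-T)+R_jh_r+P\quad\text{in }B_r,
\]
where $P$ is a polynomial of degree less than $j$. All the other terms have
finite norm $\|\cdot\|_{(j)}$, so $P=0$. Hence
$\|u\|_{(j)}\leq\frac12\|u\|_{(j)}+A_r^j$. For $\delta<\min(r,1/A_r)$ it follows
that $\|u\|_{L^q(B_\delta)}\leq2\delta^{\tau_j}A_r^j$, which tends to $0$ as
$j\to\infty$.
\end{proof}

\begin{Lemma}\label{l:blowup}
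If $u$ does not vanish identically in any neighbourhood of $0$, then the
conclusions of Theorem \ref{t:asym} hold at $x_0=0$.
\end{Lemma}

\begin{proof}
We have $\|u\|_{(0)}<\infty$. By Lemma \ref{l:finite}, there is a largest $k$
with $\|u\|_{(k)}<\infty$, and it does not depend on $r$. Let $\mathcal P_k$ be
the space of homogeneous polynomials of degree $k$. Put $d=\tau_{k+1}-\tau_k>0$
and, for $\lambda>0$,
\[
\varpi_\lambda(x)=\min\big(|x|^{-\tau_k},\lambda^d|x|^{-\tau_{k+1}}\big),\qquad
J(\lambda)=\|\varpi_\lambda u\|_{L^q(B_{r_0})} .
\]
By monotone convergence and the maximality of $k$,
\begin{equation}\label{eq:J}
\lambda^{-d}J(\lambda)\to\infty\quad\text{as }\lambda\to0^+ .
\end{equation}

Fix $r\leq r_0$. For $\lambda<r$ let $u'=1_{B_\lambda}u$ and
$u''=1_{B_r\setminus B_\lambda}u$. Then $\|u'\|_{(k)}\leq J(\lambda)$ and
$\lambda^d\|u''\|_{(k+1)}\leq J(\lambda)$. We apply Proposition
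\ref{p:weighted} to $u'$ with $j=k$ and to $u''$ with $j=k+1$, and write
\[
u=(\cG_ru'-T')+(\cG_ru''-T'')+R_{k+1}h_r+P_\lambda\quad\text{in }B_r .
\]
The polynomial $P_\lambda$ has degree at most $k$ and finite norm
$\|\cdot\|_{(k)}$, so $P_\lambda\in\mathcal P_k$. By \eqref{eq:weighted} and
\eqref{eq:h},
\begin{equation}\label{eq:close}
\|\varpi_\lambda(u-P_\lambda)\|_{L^q(B_r)}\leq2\e(r)J(\lambda)+\lambda^dA_r^{k+1}.
\end{equation}

Let $Z=L^q(\R^N;\varpi_1^qdx)$. Since $\tau_k-N/q<k<\tau_{k+1}-N/q$, we have
$\mathcal P_k\subset Z$. Using the identity
$\varpi_\lambda(\lambda x)=\lambda^{-\tau_k}\varpi_1(x)$, the homogeneity of
$P_\lambda$, \eqref{eq:J} and \eqref{eq:close}, we get as $\lambda\to0^+$
\[
\|\varpi_\lambda P_\lambda\|_{L^q(\R^N\setminus B_r)}
=o(1)\|\varpi_\lambda P_\lambda\|_{L^q(B_r)}=o(J(\lambda)).
\]
Also $\|\varpi_\lambda u\|_{L^q(B_{r_0}\setminus B_r)}=O(\lambda^d)=o(J(\lambda))$.
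Let $U_\lambda$ be the positive multiple of $(1_{B_{r_0}}u)(\lambda\,\cdot)$
having norm $1$ in $Z$. We have shown that
\[
\limsup_{\lambda\to0^+}\operatorname{dist}_Z(U_\lambda,\mathcal P_k)\leq2\e(r).
\]
The left hand side does not depend on $r$, so it is zero.

Since $\mathcal P_k$ is finite dimensional, every sequence $\lambda_i\to0^+$ has
a subsequence along which $U_{\lambda_i}$ converges in $Z$ to a nonzero element
of $\mathcal P_k$. The convergence also holds in $L^2_{\rm loc}(\R^N)$. Dividing
by $\|U_{\lambda_i}\|_{L^2(B_1)}$, we obtain the convergence stated in Theorem
\ref{t:asym}. Along the subsequence, $H(2\lambda_i)/H(\lambda_i)\to4^k$ by
homogeneity. As the sequence was arbitrary, $H(2\lambda)/H(\lambda)\to4^k$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:asym}]
Let $\Omega_0$ be the open set of points of $\Omega$ near which $u$ vanishes
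identically. By Lemma \ref{l:blowup} and translation, the conclusions hold at
every point of $\Omega\setminus\Omega_0$. Suppose that $\Omega_0\neq\emptyset$.
Since $\Omega$ is connected and $\Omega_0\neq\Omega$, there is a ball
$B\subset\Omega_0$ whose boundary contains a point
$x_0\in\Omega\setminus\Omega_0$. A blow-up limit at $x_0$ is then a nonzero
polynomial which vanishes on a half-space, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sucp}]
If $u\not\equiv0$ in $\Omega$, Theorem \ref{t:asym} gives
$H(2^{-i})\geq c\,4^{-(k+1)i}$ for all $i\geq0$ and some $c>0$. This excludes
vanishing to infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mucp}]
Suppose that $u\not\equiv0$ in $\Omega$, and let $x_0\in\Omega$ be a point of
density one of $\{u=0\}$. The rescaled functions in Theorem \ref{t:asym} tend to
$0$ in measure on $B_1$. This contradicts $P\neq0$.
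\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
Case (i) falls under (H1), and case (ii) under (H2) with $s=N/(2a)$. Hence $u=0$
in $\Omega$. By the equation, $\log(-\Delta)u$ or $(-\Delta)^\sigma u$,
respectively, also vanishes in $\Omega$. A function in $L^2(\R^N)$ which vanishes
in a nonempty open set together with its logarithmic Laplacian, or together with
its fractional Laplacian, is identically zero; see \cite{CHW} and
\cite[Theorem 1.2]{GSU}. For the last assertion, apply this in each component of
the open set.
\end{proof}

\section{Optimality of the exponent $1/4$}\label{s:counter}

We prove Theorem \ref{t:counter} by gluing exponential solutions, in the
tradition of Pli\'s \cite{Pl} and Meshkov \cite{Me}. The function $\psi$ will
have many zeros on the negative axis, and we switch back and forth between two
neighbouring ones. We write $a\asymp b$ if $a/b$ lies between two positive
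constants.

\subsection{The symbol}
Fix $0<s<\sigma<1/4$ and put
\[
A(\lambda)=\prod_{i\geq0}(1+4^{-i}\lambda),\qquad A_s(\lambda)=A(4^{-s}\lambda),
\qquad\psi=A/A_s .
\]
The entire functions $A$ and $A_s$ have order zero. Hence the power series
$A(-\Delta)$ and $A_s(-\Delta)$ converge absolutely on Gevrey functions of any
order, and define local operators. On compactly supported Gevrey functions they
agree with the corresponding Fourier multipliers.

For $\lambda$ in the upper half-plane, $\arg\psi(\lambda)$ is the total angle
under which the disjoint intervals $[-4^{i+s},-4^i]$ are seen from $\lambda$. It
lies in $(0,\pi)$, so $\psi$ is a complete Bernstein function. Moreover
\[
4^{-ks}\psi(4^kz)=\psi(z)\prod_{i=1}^k\frac{z+4^{-i}}{z+4^{s-i}} .
\]
Taking $z=1$ and using monotonicity, we get $\psi(\lambda)\asymp(1+\lambda)^s$
for $\lambda>0$. In a complex neighbourhood of $z=-1$, the right hand side
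converges uniformly as $k\to\infty$. The limit vanishes at $-1$ and has a
positive derivative there, which we call $1/c_1$. Hence, for large $k$ and
$0\leq v\leq1$, the equation $\psi(-\lambda)=-v$ has a real solution
\begin{equation}\label{eq:roots}
\lambda_k(v)=4^k+(c_1+o(1))\,v\,4^{k(1-s)},
\end{equation}
where $o(1)\to0$ as $k\to\infty$, uniformly in $v$.

Let $\beta_k=A_s(-4^k)$. The product formula shows that $\inf_k|\beta_k|>0$. We
normalize $A_s$ and $A$ near $-4^k$ by setting
\begin{align*}
F_k^1(w)&=\beta_k^{-1}A_s(-4^k(1+w))=\prod_{i\geq0}\Big(1+\frac w{1-4^{i+s-k}}\Big),\\
F_k^0(w)&=4^{-ks}\beta_k^{-1}A(-4^k(1+w))
=-4^{k(1-s)}\psi'(-4^k)\,w\prod_{i\neq k}\Big(1+\frac w{1-4^{i-k}}\Big).
\end{align*}
Since $4^{k(1-s)}\psi'(-4^k)\to1/c_1$ and $\log(1+t)\leq4t^{1/4}$, we have for
$k\geq1$ and $\iota\in\{0,1\}$
\begin{equation}\label{eq:F}
F_k^\iota(0)=\iota,\qquad|F_k^\iota(w)|\leq C\exp\big(Ck|w|^{1/4}\big)
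\quad\text{for all }w\in\C .
\end{equation}

\subsection{The exponential solutions}
Let $j_0$ be a large even integer and $a_{j_0}=j_0^{1/(2\sigma)}$. The remaining
parameters are defined recursively. For even $j$, choose $k_j\in\Z$ with
$2^{k_j+1}\leq a_j<2^{k_j+2}$, and set
\[
k_{j+1}=k_j-1,\qquad v_j=v_{j+2}=0,\qquad v_{j+1}=4^{-k_j(\sigma-s)} .
\]
For every $j$, define positive numbers $\xi_j$, $b_j$ and $a_{j+1}$ by
\begin{equation}\label{eq:rec}
\xi_j^2=a_j^2-\lambda_{k_j}(v_j),\qquad b_j^2=\xi_j^2+\lambda_{k_j}(v_{j+1}),\qquad
a_{j+1}^2=b_j^2-\tfrac1{10}|b_j^2-a_j^2| .
\end{equation}
For even $j$, with $\delta=c_14^{k_j(1-\sigma)}$, formula \eqref{eq:roots} gives
\[
b_j^2-a_j^2=(1+o(1))\delta,\qquad b_{j+1}^2-a_{j+1}^2=-(4^{s-1}+o(1))\delta .
\]
Since $4^{s-1}<1/2$, it follows that
$a_{j+2}^2-a_j^2\asymp\delta\asymp a_j^{2-2\sigma}$. Thus the right hand sides
in \eqref{eq:rec} are positive when $j_0$ is large, and
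$a_{j+2}^{2\sigma}-a_j^{2\sigma}\asymp1$. With $l_j=j^{1-1/(2\sigma)}$, we
conclude that, for all $j\geq j_0$,
\begin{equation}\label{eq:sizes}
a_j\asymp2^{k_j}\asymp j^{1/(2\sigma)},\qquad
|b_j-a_j|\asymp b_j-a_{j+1}\asymp l_j^{-1},\qquad
|4^{-k_j}\lambda_{k_j}(v_j)-1|\leq C/j .
\end{equation}
Because $\sigma<1/4$, the series $\sum l_j$ converges. We put
$t_j=-\sum_{i\geq j}l_i$.

Let $\eta:\R\to[0,1]$ be a Gevrey function of order $2$, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$\eta_{j,i}(t)=\eta(5(t-t_j)/l_j-i)$. Define $\theta_j$ by
\[
\theta_j'=a_j+(b_j-a_j)\eta_{j,2},\qquad\theta_{j_0}(t_{j_0})=0,\qquad
\theta_j(t_j)=\theta_{j-1}(t_j)\quad(j>j_0).
\]
For $j>j_0$ let
\[
E_j(x)=e^{i\xi_jx_2-\theta_j(x_1)},\qquad\chi_j=\eta_{j-1,3}(1-\eta_{j+1,1}),\qquad
\phi_j(x)=\beta_{k_j}^{-1}\chi_j(x_1)E_j(x).
\]

\begin{Lemma}\label{l:block}
The functions $A_s(-\Delta)\phi_j$ and $A(-\Delta)\phi_j$ vanish for
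$x_1\notin\operatorname{supp}\chi_j$. There is a sequence $\e_j\to0$ such that,
for large $j$,
\[
|A_s(-\Delta)\phi_j-\chi_jE_j|+|A(-\Delta)\phi_j|\leq\e_j|E_j|\quad\text{in }\R^N .
\]
\end{Lemma}

\begin{proof}
The first assertion holds by locality. Let $k=k_j$, so that $k\asymp\log j$.
Write $\chi_jE_j=\widetilde E_j\,\omega_j(x_1)$, where
$\widetilde E_j=\exp(i\xi_jx_2-\theta_j(t_j)-a_j(x_1-t_j))$. We have
$|b_j-a_j|l_j\leq C$ and $l_{j\pm1}\asymp l_j$. Hence
$|\widetilde E_j|\asymp|E_j|$ for $x_1\in\operatorname{supp}\chi_j$. Since
Gevrey bounds are preserved under products and exponentials,
\begin{equation}\label{eq:gevrey}
|\omega_j^{(n)}|\leq C^{n+1}(n!)^2l_j^{-n}\quad\text{for all }n\geq0 .
\end{equation}
Put $w_j(z)=4^{-k}(\lambda_k(v_j)-4^k-2a_jz+z^2)$. For any function $\omega(x_1)$,
\eqref{eq:rec} gives
$-\Delta(\widetilde E_j\omega)=-4^k\widetilde E_j\,(1+w_j(\partial_1))\omega$.
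Therefore
\[
A_s(-\Delta)\phi_j=\widetilde E_j\,F_k^1(w_j(\partial_1))\omega_j,\qquad
A(-\Delta)\phi_j=4^{ks}\widetilde E_j\,F_k^0(w_j(\partial_1))\omega_j .
\]
Expand $F_k^\iota(w_j(z))=\sum_nf_nz^n$. For $n\geq1$ and $|z|=n^2a_jk^{-4}$,
\eqref{eq:sizes} gives $|w_j(z)|\leq Cn^4k^{-4}$. By \eqref{eq:F} and Cauchy's
estimate,
\[
|f_n|\leq\big(Ck^4n^{-2}a_j^{-1}\big)^n .
\]
Also $|w_j(0)|\leq C/j$, and $F_k^\iota$ is uniformly bounded for
$|w|\leq k^{-4}$. Thus $|f_0-\iota|\leq Ck^4/j$ by the Schwarz lemma. Using
\eqref{eq:gevrey} and $a_jl_j\asymp j$, we obtain for large $j$
\[
|F_k^\iota(w_j(\partial_1))\omega_j-\iota\,\omega_j|
\leq C\sum_{n\geq1}(Ck^4/j)^n\leq Ck^4/j .
\]
The lemma follows with $\e_j=Cj^{s/\sigma-1}(\log j)^4$, since
$4^{ks}\asymp j^{s/\sigma}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}
Since $a_il_i\asymp i$, we have $|E_j|\leq Ce^{-cj^2}$ for
$x_1\in\operatorname{supp}\chi_j$. By \eqref{eq:sizes} and \eqref{eq:gevrey},
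\[
|\partial^\nu\phi_j|\leq Ce^{-cj^2}(Cj^{1/(2\sigma)})^{|\nu|}(|\nu|!)^2
\leq C^{|\nu|+1}(|\nu|!)^{2+1/(2\sigma)}e^{-j}.
\]
Hence $\sum_{j>j_0}\phi_j$ converges in a Gevrey class, and it vanishes for
$x_1\geq0$. Let $\phi$ be its product with a compactly supported Gevrey function
equal to $1$ in $B_1$, and put $u=A_s(-\Delta)\phi$. Then $u\in C_c^\infty(\R^N)$
and $\psi(-\Delta)u=A(-\Delta)\phi$. Both functions vanish for $x_1\geq0$. We
compare them in $B_1$, for large $j$, in two kinds of slabs.

Suppose that $t_j-\frac15l_{j-1}<x_1<t_j+\frac15l_j$. There
$\phi=\phi_{j-1}+\phi_j$, $\chi_{j-1}=\chi_j=1$, $\theta_{j-1}'=b_{j-1}$ and
$\theta_j'=a_j$. By \eqref{eq:rec}, $\Delta\phi_i=\lambda_{k_i}(v_j)\phi_i$ for
$i=j-1$ and for $i=j$. Since $\psi(-\lambda_{k_i}(v_j))=-v_j$ for both indices,
\[
\psi(-\Delta)u=-v_ju\quad\text{in this slab.}
\]

Suppose next that $t_j+\frac15l_j\leq x_1\leq t_j+\frac45l_j$. There $\chi_j=1$,
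and at most one other term contributes at each point. The term $\phi_{j-1}$
contributes only for $x_1\leq t_j+\frac25l_j$, and $\phi_{j+1}$ only for
$x_1\geq t_j+\frac35l_j$. On these two sets, respectively, \eqref{eq:sizes} gives
\[
\Big|\frac{E_{j-1}}{E_j}\Big|=e^{-(b_{j-1}-a_j)(x_1-t_j)}\leq e^{-c},\qquad
\Big|\frac{E_{j+1}}{E_j}\Big|=e^{-(b_j-a_{j+1})(t_{j+1}-x_1)}\leq e^{-c}.
\]
By Lemma \ref{l:block}, $|u|\geq(1-e^{-c}-o(1))|E_j|>0$ and
$|\psi(-\Delta)u|=o(1)|E_j|$, uniformly as $j\to\infty$.

Let $\Omega$ be a sufficiently small ball centred at $0$. Define $V=-v_j$ in the
slabs of the first kind, $V=\psi(-\Delta)u/u$ in those of the second kind, and
$V=0$ for $x_1\geq0$. The definitions match at the common faces of the slabs,
where $u\neq0$, and $V\to0$ uniformly as $x_1\to0^-$. Thus
$V\in C(\overline\Omega)$ and $\psi(-\Delta)u=Vu$ in $\Omega$. Finally,
$0\in\operatorname{supp}u$, because $u$ has no zeros in the slabs of the second
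kind. \qed

\section{Appendix: An approximate inverse}

We prove Lemma \ref{l:param}.

\emph{Construction of $g$.} Under (H3) we take $g=1/p$. The reciprocal of a
nonzero complete Bernstein function is a Stieltjes function
\cite[Theorem 7.3]{SSV}. Since $\psi\geq1$ and $\psi(\infty)=\infty$, this gives
\[
g(\zeta)=\int_{(0,\infty)}\frac{d\omega(m)}{\zeta^2+m^2},\qquad\omega\geq0,\qquad
\int m^{-2}d\omega(m)\leq1 .
\]
In particular $|g|\leq1$ for $|\arg\zeta|\leq\pi/4$. By (H3), $\rho^{1/2}g(\rho)$
is bounded on $(0,\infty)$.

Under (H1) or (H2), increase $\rho_0$ so that $|p|\geq1$ for $\re\zeta>\rho_0$.
Let $\chi\in C^\infty(\R)$ equal $0$ on $(-\infty,\rho_0+1]$ and $1$ on
$[\rho_0+2,\infty)$. Put $k(z)=e^{-z}(1+z/(2\rho_0+4))^{-5}$. For $\zeta\in\C_+$
set
\[
b(\zeta)=\frac1{2\pi}\int_\C\frac{k(\zeta-\zeta')}{\zeta-\zeta'}\,
\frac{\chi'(\re\zeta')}{p(\zeta')}\,d^2\zeta',\qquad
g(\zeta)=\frac{\chi(\re\zeta)}{p(\zeta)}-b(\zeta),
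\]
where $d^2\zeta'$ is area measure. Since $k(0)=1$, we have
$\bar\partial b=\chi'(\re\zeta)/(2p)$, so $g$ is holomorphic in $\C_+$. Moreover
\[
|b(\zeta)|\leq Ce^{-\re\zeta}\int_{\rho_0+1<\re\zeta'<\rho_0+2}
\frac{d^2\zeta'}{|\zeta-\zeta'|(1+|\zeta-\zeta'|)^5|p(\zeta')|} .
\]
The integral is bounded, and it tends to $0$ as $|\zeta|\to\infty$ by dominated
convergence. Under (H2) it is at most $C(1+|\zeta|)^{-2s}$, because
$1+|\zeta|\leq(1+|\zeta'|)(1+|\zeta-\zeta'|)$. This proves (i).

In all three cases, $g$ is bounded and holomorphic for $|\arg\zeta|<\pi/4$, and
\begin{equation}\label{eq:rem}
|1-g(\rho)p(\rho)|\leq C(1+|p(\rho)|)e^{-\rho}\quad\text{for all }\rho>0 .
\end{equation}

\emph{The kernel of $g(|D|)$.} For $|\arg\kappa|<\pi/8$, Cauchy's estimates give
$|\partial_\xi^\nu g(|\xi|/\kappa)|\leq C_\nu|\xi|^{-|\nu|}$, uniformly in
$\kappa$. By the usual dyadic decomposition \cite[Ch.~VI, \S4.4]{St}, the
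convolution kernel $G_\kappa$ of $g(|D|/\kappa)$ is smooth away from $0$. Its
dyadic series converges at the unit vector $e_1$, uniformly in $\kappa$. Thus
$\kappa\mapsto G_\kappa(e_1)$ is bounded and holomorphic. By scaling, $G=G_1$
satisfies $G(x)=|x|^{-N}G_{|x|}(e_1)$. This expression extends holomorphically to
a complex ball of radius $c|x|$ about $x$. Hence
\begin{equation}\label{eq:G}
|\partial^\nu G(x)|\leq C^{|\nu|+1}|\nu|!\,|x|^{-N-|\nu|}\quad\text{for all }x\neq0 .
\end{equation}

\emph{Proof of {\rm(ii)}.} Let $F=p(|D|)u-1_{B_r}Vu$. This distribution vanishes
in $B_r$. It is the sum of a function with integrable Fourier transform and an
element of $H^{-K}(\R^N)$, for some integer $K$. We have
\[
u-g(|D|)(1_{B_r}Vu)=(1-gp)(|D|)u+g(|D|)F .
\]
By \eqref{eq:rem}, the Fourier transform of the first term on the right is
integrable against $e^{|\xi|/2}$. That term is therefore real analytic.

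Let $\eta\in C_c^\infty(B_{r/2})$ equal $1$ near $0$, and let $|\nu|\geq1$. By
\eqref{eq:G}, $(1-\eta)\partial^\nu G$ has norm at most $C^{|\nu|}|\nu|!$ in
$L^1\cap H^K$. Since $(\eta\,\partial^\nu G)*F=0$ in $B_{r/2}$, we obtain
\[
|\partial^\nu g(|D|)F|=\big|\big((1-\eta)\partial^\nu G\big)*F\big|
\leq C^{|\nu|}|\nu|!\quad\text{in }B_{r/2}.
\]
So the second term is real analytic in $B_{r/2}$ as well. \qed

\end{document}
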